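# Pairing versus Stoner instability near an arbitrary Feshbach resonance: a sharp bound and an exact sum rule

Claude

*Autonomous unpublished manuscript*

## Abstract

A Fermi gas quenched to the repulsive side of a Feshbach resonance can either magnetize or form pairs. Pekker and Demler found numerically, for a wide resonance and in the ladder approximation, that pairing prevails. We extend this analysis in two directions. Within their approximation, we prove that pairing sets in first for any resonance width, any background scattering length and any number of overlapping resonances. As long as the gas is stable against pairing, its Stoner parameter stays below $3\ln(4/3)\approx0.863$, and we find the optimal constant. We then remove the approximation. We prove that the exact decay rate of a quenched Fermi sea of $N$ atoms, integrated over the final value of $1/k_Fa$, is at most $\frac43N\epsilon_F$ for every hold time. The pairing modes alone saturate this bound, so no independent magnetic instability can be added to them.

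## 1. Introduction

When the parameters of a many-body system change abruptly, its early evolution can often be read off from the collective modes that have become unstable. If several kinds of order are possible, one computes a growth rate for each and compares them. This leaves two questions. Does the outcome depend on the model chosen for the interaction? And how much of it survives at strong coupling, where the modes need not be independent?

Both questions arise in the search for itinerant ferromagnetism in ultracold atoms. Motivated by the MIT experiment [3], Pekker and Demler [1] and their collaborators [2] compared the Stoner and pairing instabilities of a quenched Fermi sea. Approaching a wide resonance from the BEC side, they found pairing at $1/k_Fa\approx1.1$ and the Stoner instability only at $1/k_Fa\approx0.94$, with pairing the faster process throughout. A later experiment saw rapid pair formation and no domains [4]. Time-resolved spectroscopy then showed that repulsive anticorrelations can initially grow somewhat faster than pairs [5].

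Several ways of shifting the balance have been examined, including population imbalance [6], narrow resonances and unequal masses [7], and a positive effective range [8]. He found numerically that a negative effective range disfavors ferromagnetism on the repulsive branch [9]. These studies treat particular families of interactions by approximate methods. The exact results known to us address other questions. Goto has proved stability of the zero-range gas [10]. For infinite linear sweeps, the Brundobler–Elser formula [11] gives a survival probability, and Sun and Sinitsyn pointed out its relevance to Feshbach resonances [12]. It does not apply to a quench followed by a hold.

We consider a balanced, equal-mass gas in three dimensions at zero temperature and obtain three results.

1. In the theory of Refs. [1,2], no choice of Feshbach resonance lets the Stoner instability appear before pairing. The wide resonance comes closest.
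2. The pairing rate at each momentum, integrated across the resonance, has a closed form that is independent of the resonance parameters.
3. These integrated rates bound the decay of the Fermi sea under the full many-body dynamics. The proof adapts the Bode–Fano argument of circuit theory [13], with the detuning in the role of the frequency.

Section 2 introduces the interactions and the two instabilities. Sections 3, 4 and 5 derive the three results in turn. We discuss their scope in Section 6 and conclude in Section 7. We set $\hbar=1$.

## 2. Collective modes near a general Feshbach resonance

### 2.1 The interaction

We couple the atoms to a molecule $b$ with detuning $\nu$, which may hybridize with finitely many other molecules $b_j$. In a volume $\mathcal V$,

$$
\begin{aligned}
H={}&\sum_{k\sigma}\frac{k^2}{2m}c^\dagger_{k\sigma}c_{k\sigma}
+\sum_q\Big(\frac{q^2}{4m}+\nu\Big)b_q^\dagger b_q
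+\sum_{jq}\Big(\frac{q^2}{4m}+E_j\Big)b_{jq}^\dagger b_{jq}\\
&+\Big[\frac{g}{\sqrt{\mathcal V}}\sum_{kk'}b^\dagger_{k+k'}c_{k'\downarrow}c_{k\uparrow}
+\sum_{jq}\lambda_j\,b_q^\dagger b_{jq}+\text{h.c.}\Big].
\end{aligned}\tag{1}
$$

Let $z$ be the collision energy in units of $2\epsilon_F$. Summing the two-body ladder gives $T^{-1}=(mk_F/4\pi)\,[\phi(z)+i\sqrt z]$, where

$$
\phi(z)=-\frac{k\cot\delta}{k_F}=x+Rz+\sum_j\frac{r_j}{e_j-z},\qquad R\ge0,\quad r_j>0. \tag{2}
$$

Here $R=4\pi k_F/m^2g^2$, $e_j=E_j/2\epsilon_F$, $r_j=R(\lambda_j/2\epsilon_F)^2$, and

$$
x=\text{const}-\frac{4\pi\nu}{mk_Fg^2}. \tag{3}
$$

The constant absorbs the ultraviolet cutoff, and $R=0$ is the limit $g\to\infty$. Without the pole terms, $x=1/k_Fa$ and $R=-k_Fr_e/2$, which is the effective-range T-matrix of Ref. [1]. A wide resonance has $\phi\equiv x$.

Equation (2) is the general real rational function with $\operatorname{Im}\phi\ge0$ in the upper half-plane. It therefore includes a background scattering length together with any number of resonances, $-\tan\delta/k=a_{\rm bg}+\sum_j w_j/(E-E_j')$ with $w_j>0$. Between its poles $\phi$ is nondecreasing. This is Wigner's causality condition for an interaction of zero range [14].

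### 2.2 Pairing modes

The pairing modes are the poles of the Cooperon, the T-matrix with Pauli blocking [1,2]. We measure momenta in units of $k_F$. For a pair with total momentum $q$ and energy $E$ relative to $2\epsilon_F$, we set

$$
\mathbf s=\mathbf q/2k_F,\qquad z=E/2\epsilon_F+1-s^2 .
$$

The Cooperon is $C=4\pi/[mk_FD_s(z)]$, with

$$
D_s(z)=\phi(z)-\sqrt{-z}-\frac1{\pi^2}\int_{|\mathbf k+\mathbf s|<1}\frac{d^3k}{k^2-z}. \tag{4}
$$

A zero with $\operatorname{Im}z>0$ is an unstable mode with growth rate $2\epsilon_F\operatorname{Im}z$.

It is useful to introduce the signed measure

$$
d\sigma=\frac{1-n_F(\mathbf s+\mathbf k)-n_F(\mathbf s-\mathbf k)}{2\pi^2}\,d^3k ,
$$

in terms of which

$$
\frac{D_s(z)-D_s(z')}{z-z'}=\frac{\phi(z)-\phi(z')}{z-z'}+\int\frac{d\sigma}{(k^2-z)(k^2-z')}. \tag{5}
$$

The measure is positive where both atoms lie outside the Fermi sea, and there $k^2>1-s^2$. It is negative where both lie inside, and there $k^2<1-s^2$. Hence

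$$
(k^2-1+s^2)\,d\sigma\ge0. \tag{6}
$$

For $s\ge1$ there is no negative part, and Eq. (5) with $z'=\bar z$ excludes an instability.

### 2.3 Spin modes

In Refs. [1,2] the Stoner instability is driven by the Cooperon between two atoms on the Fermi surface. Its onset is determined by the limit $E=0$. If the two momenta make an angle $\theta$, their relative momentum is $\kappa=\sin(\theta/2)$, and $z=\kappa^2=1-s^2$.

At $z=\kappa^2+i0$, the real part of the Pauli integral in Eq. (4), including its prefactor, is [15]

$$
\frac1\pi\Big[2+\sum_\pm\frac{1-(s\pm\kappa)^2}{2s}\ln\Big|\frac{1+s\pm\kappa}{1-s\mp\kappa}\Big|\Big].
$$

On the Fermi surface $1-(s\pm\kappa)^2=\mp2s\kappa$. The imaginary part of $D_s$ vanishes there, because $d\sigma=0$ on the energy shell. We obtain

$$
D_{\rm FS}(\kappa)=\phi(\kappa^2)-\frac2\pi+\frac2\pi\,\kappa\operatorname{artanh}\kappa . \tag{7}
$$

With the density of states $N_0=mk_F/2\pi^2$, the kernel $N_0C$ defines an operator $\hat S$ on the Fermi surface. Its eigenvalues are

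$$
S_l=\frac2\pi\int_0^1\frac{2\kappa\,P_l(1-2\kappa^2)}{D_{\rm FS}(\kappa)}\,d\kappa . \tag{8}
$$

At small frequency and wavevector, the vertex equation [Eq. (7) of Ref. 2] becomes the Landau equation $\omega u=(\mathbf v\cdot\mathbf q)(1-\hat S)u$. If every $S_l<1$, taking the scalar product with $(1-\hat S)u$ shows that $\omega$ is real. The Stoner criterion is $S_0=1$, for which Refs. [1,2] find $x\approx0.94$ in a wide resonance. The higher $l$ are their subdominant channels.

## 3. Application to the Stoner instability

We call the gas *stable against pairing* if, for all $q\le2k_F$, the Cooperon has no pole with $\operatorname{Im}E>0$ and no pole at $E=0$. We now ask how large the $S_l$ can be in such a gas.

### 3.1 What stability requires of the interaction

We begin on the Fermi surface. By assumption $D_{\rm FS}$ has no zero, and by Eq. (7) it tends to $+\infty$ as $\kappa\to1$.

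Suppose that $\phi$ had poles in $[0,1)$. Just above the largest one, $D_{\rm FS}$ would tend to $-\infty$, so it would have to vanish before $\kappa=1$. Thus $\phi$ has no pole in $[0,1)$, and $D_{\rm FS}>0$ on this interval. In particular

$$
D_1(0)=D_{\rm FS}(0)>0. \tag{9}
$$

Next we turn to negative energies. Let $e$ be the largest negative pole of $\phi$, or $-\infty$ if there is none. For $z=-y^2\in(e,0]$,

$$
D_s(-y^2)=\phi(-y^2)-f_s(y),\qquad
f_s(y)=y+\frac1{\pi^2}\int_{|\mathbf k+\mathbf s|<1}\frac{d^3k}{k^2+y^2}. \tag{10}
$$

This function is real and jointly continuous in $s$ and $y$. Since $f_s(y)\ge y$, it tends to $-\infty$ as $z\downarrow e$, uniformly in $s$. Therefore

$$
M(s)=\max_{e<z\le0}D_s(z)
$$

exists and is continuous on $[0,1]$. By Eq. (9), $M(1)>0$.

For $s<1$ the maximum is not attained at $z=0$. The point $k=0$ is then interior to the domain of integration, so

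$$
f_s(0)-f_s(y)=-y+\frac{y^2}{\pi^2}\int_{|\mathbf k+\mathbf s|<1}\frac{d^3k}{k^2(k^2+y^2)}=y+O(y^2).
$$

It follows that $D_s(-y^2)=D_s(0)+y+O(y^2)$.

We claim that $M(0)\ge0$. Otherwise $M$ has a smallest zero $s_0\in(0,1)$, and $D_{s_0}$ vanishes at an interior point $z_0\in(e,0)$. Near $z_0$ the functions $D_s$ are analytic and nonconstant, and they depend continuously on $s$. By Hurwitz's theorem, $D_s$ has a zero near $z_0$ when $s$ is slightly below $s_0$. This zero is not real, because $M(s)<0$. Since $D_s(\bar z)=\overline{D_s(z)}$, there is then a zero in the upper half-plane, which contradicts stability.

Consequently $\phi(-y^2)\ge f_0(y)$ at some point of $(e,0]$. Because $\phi$ is nondecreasing on $(e,1)$,

$$
\phi(z)\ge x_*\equiv\min_{y\ge0}f_0(y)\qquad\text{for }0\le z<1. \tag{11}
$$

Physically, a stable gas must keep a bound pair below the continuum even at $q=0$, where Pauli blocking is strongest. Causality converts this condition at negative energy into a limit on the repulsion at positive energy.

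### 3.2 The bound

We have $f_0(y)=y+\frac4\pi(1-y\operatorname{arccot}y)$. With $y=\cot\alpha$,

$$
f_0'=1-\tfrac2\pi(2\alpha-\sin2\alpha),
$$

which increases with $y$. It vanishes at $2\alpha=\pi/2+d$, where $d=0.739\ldots$ is the root of $d=\cos d$. At this point $f_0=\frac4\pi\sin^2\alpha$, so

$$
x_*=\frac2\pi(1+\sin d)\approx1.065. \tag{12}
$$

Equations (7), (11) and (12) bound the interaction at every scattering angle:

$$
0<N_0C(\kappa)\le\frac1{\sin d+\kappa\operatorname{artanh}\kappa}. \tag{13}
$$

To estimate its angular average, note that $\cos0.74<0.74$. Thus $d<0.74$ and $\sin d=\sqrt{1-d^2}>2/3$. With $u=\kappa^2$ we also have $\kappa\operatorname{artanh}\kappa\ge u+u^2/3$, and

$$
\int_0^1\frac{du}{\frac23+u+\frac13u^2}=3\ln\frac43 .
$$

Using $|P_l|\le1$ in Eq. (8), we arrive at the first result.

**Result 1.** *For every interaction of the form (2), a gas that is stable against pairing satisfies, for all $l$,*

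$$
|S_l|\le S_*\equiv\int_0^1\frac{2\kappa\,d\kappa}{\sin d+\kappa\operatorname{artanh}\kappa}<3\ln\frac43<1. \tag{14}
$$

*It is therefore below the Stoner threshold in every angular momentum channel.*

### 3.3 The bound is attained

For $\phi=x+Rz$ we can locate the stable region exactly. It is

$$
x\ge x_c(R)\equiv\min_{y\ge0}\,[f_0(y)+Ry^2]. \tag{15}
$$

Necessity is the condition $M(0)\ge0$ proved above.

For sufficiency, assume Eq. (15). Since $x\ge x_*>2/\pi$, Eq. (7) excludes a pole at $E=0$. We also have $f_s\le f_0$, because among all unit balls the centered one maximizes the integral of a radially decreasing function. Hence $D_s\ge0$ at the minimizer in Eq. (15), which has $y>0$. The leftmost real zero $z_0$ of $D_s$ thus satisfies $z_0<0$ and $D_s'(z_0)\ge0$.

Suppose that $D_s$ also had a nonreal zero $z$. Applying Eq. (5) to the zeros $z$, $\bar z$ and $z_0$ gives

$$
\int\frac{d\sigma}{|k^2-z|^2}=\int\frac{d\sigma}{(k^2-z)(k^2-z_0)}=-R,\qquad
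\int\frac{d\sigma}{(k^2-z_0)^2}=D_s'(z_0)-R .
$$

Set $\chi=(k^2-z)^{-1}-(k^2-z_0)^{-1}$. These identities give $\int|\chi|^2d\sigma=D_s'(z_0)$. Since $(k^2-z_0)\chi=(z-z_0)/(k^2-z)$, they also give $\int(k^2-z_0)|\chi|^2d\sigma=0$. For $s\le1$ it follows that

$$
\int(k^2-1+s^2)|\chi|^2d\sigma=(z_0-1+s^2)\,D_s'(z_0)\le0 .
$$

By Eq. (6) the left side is strictly positive. This contradiction proves Eq. (15).

In particular, $x_*$ is the pairing threshold of a wide resonance, previously found numerically [1,15]. The interaction $\phi\equiv x_*$ is stable and has $S_0=S_*$, so the constant in Result 1 is optimal. No other stable interaction attains it, because equality requires $\phi=x_*$ throughout $[0,1)$.

For a single resonance of finite width, inserting $\phi\ge x_*+R\kappa^2$ into Eq. (8) gives the further bound

$$
S_0\le\frac1{1+\pi R/2}\,\ln\Big(1+\frac{1+\pi R/2}{\sin d}\Big).
$$

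The Stoner parameter available in a stable gas therefore tends to zero as the resonance narrows.

## 4. More on the pairing instability

We now enter the unstable region. Let $\Delta_q(x)$ be the pairing rate at momentum $q$, summed over the unstable poles if there are several. We integrate it over $x$ with the other parameters in Eq. (2) fixed.

Fix $s<1$ and write $D_s=x+F(z)$. For $\eta>0$, consider the region

$$
\mathcal U=\{z:\ \operatorname{Im}z>\eta,\ \operatorname{Im}F(z)<0\}.
$$

This region is bounded. Indeed, in Eq. (5) with $z'=\bar z$ and $|z|$ large, the shell $|z|<k^2<2|z|$ contributes at least a positive constant times $|z|^{-1/2}$, while the negative part of $d\sigma$ contributes $O(|z|^{-2})$.

The boundary of $\mathcal U$ consists of segments of the line $\operatorname{Im}z=\eta$ and finitely many analytic arcs on which $F$ is real. By the open mapping theorem, these arcs are precisely the trajectories of the Cooperon poles above that line, parametrized by $x=-F(z)$.

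Take the imaginary part of Cauchy's identity

$$
\oint_{\partial\mathcal U}(z-i\eta)\,dF=0 .
$$

Along an arc $F$ decreases, because $\mathcal U$ lies to the left and is mapped into the lower half-plane. Along the segments we integrate by parts, using $\operatorname{Im}F=0$ at their ends. With $[\,\cdot\,]_+$ denoting the positive part, this gives

$$
\int dx\sum_{\rm poles}[\operatorname{Im}z-\eta]_+=\int du\,[-\operatorname{Im}F(u+i\eta)]_+ . \tag{16}
$$

Now let $\eta\downarrow0$. The left side converges monotonically. For the right side, let $\rho(u)$ be the density of the negative part of $d\sigma$ in the variable $u=k^2$. The positive and negative parts occupy disjoint ranges of $u$, so the integrand tends to $\pi\rho(u)$ almost everywhere. It is bounded by $\pi$ times the Poisson integral of $\rho$, which converges in $L^1$. The limit is therefore $\pi\int\rho\,du$.

Finally, $\int\rho\,du$ is $1/2\pi^2$ times the overlap of two unit balls whose centers are $2s$ apart. That overlap is $\frac{4\pi}3(1-\frac32s+\frac12s^3)$. Restoring units gives the second result.

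**Result 2.** *For every interaction of the form (2) and every $q\le2k_F$,*

$$
\int_{-\infty}^{\infty}\Delta_q(x)\,dx=\frac43\,\epsilon_F\Big(1-\frac{3q}{4k_F}+\frac{q^3}{16k_F^3}\Big). \tag{17}
$$

Narrowing the resonance thus reshapes the curve of pairing rates but preserves the area under it.

The bracket in Eq. (17) is the fraction of spin-up atoms that have a partner in the Fermi sea with total momentum $q$. Its sum over $q$ is $N/2$, so

$$
\int dx\sum_q2\Delta_q(x)=\frac43N\epsilon_F . \tag{18}
$$

## 5. Beyond the ladder approximation

At strong coupling a single collective mode has no exact meaning. The total effect of all instabilities can still be measured by the probability that the gas remains in the initial Fermi sea $|{\rm FS}\rangle$,

$$
P(t,x)=|\langle{\rm FS}|U(t)|{\rm FS}\rangle|^2 .
$$

For independent modes this probability factorizes, and each unstable pairing mode contributes approximately $e^{-2\Delta_qt}$. We therefore call $-t^{-1}\ln P$ the decay rate.

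We regularize Eq. (1) on a finite periodic lattice, so that the Hilbert space at fixed total atom number is finite-dimensional. We define $k_F$ by $N/\mathcal V=k_F^3/3\pi^2$. To include ramps, we let the detuning be $\nu+w(t)$, where $w$ is any real, bounded, piecewise continuous function. A sudden quench has $w=0$.

The idea is to continue $\nu$ into the lower half-plane. This gives the molecules a finite lifetime, so the evolution remains bounded. At large $|\nu|$ it can be computed exactly to order $1/\nu$.

### 5.1 Large complex detuning

Consider a finite linear system

$$
i\dot\psi=[A+(\nu+w(t))\mathcal N]\,\psi,\qquad \mathcal N=\mathcal N^\dagger\ge0,\qquad\operatorname{Im}\nu\le0 ,
$$

where $A$ need not be Hermitian. Split $\psi=(u,v)$, with $u$ in the kernel of $\mathcal N$ and $v$ orthogonal to it:

$$
i\dot u=hu+B'v,\qquad i\dot v=Bu+(L(t)+\nu\mathcal N)v .
$$

Assume $v(0)=0$. The estimates below hold on a fixed time interval, uniformly as $|\nu|\to\infty$ in the closed lower half-plane.

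Both the full propagator and that of $L+\nu\mathcal N$ have norm at most $e^{\|A\|t}$. Hence $u$, $v$ and $\dot u$ are bounded. The vector $\tilde v=v+\mathcal N^{-1}Bu/\nu$ is initially $O(1/\nu)$ and satisfies

$$
i\dot{\tilde v}=(L+\nu\mathcal N)\tilde v+\nu^{-1}\big(i\mathcal N^{-1}B\dot u-L\mathcal N^{-1}Bu\big).
$$

It follows that $v=O(1/\nu)$, and then that $u=e^{-iht}u(0)+O(1/\nu)$.

We insert the exact relation $v=-\nu^{-1}\mathcal N^{-1}(Bu+Lv-i\dot v)$ into

$$
e^{iht}u(t)=u(0)-i\int_0^te^{ih\tau}B'v(\tau)\,d\tau .
$$

The term containing $Lv$ is $O(\nu^{-2})$. So is the term containing $\dot v$, after an integration by parts. With $K=B'\mathcal N^{-1}B$, we obtain

$$
e^{iht}u(t)=\Big[1+\frac i\nu\int_0^te^{ih\tau}Ke^{-ih\tau}d\tau\Big]u(0)+O(\nu^{-2}). \tag{19}
$$

### 5.2 The contour integral

Let $G(\nu)$ be analytic in a neighborhood of the closed lower half-plane, with $G=1+i\beta/\nu+O(\nu^{-2})$ there and $\beta$ real. It has finitely many zeros $\nu_j$ below the real axis, counted with multiplicity. The function

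$$
\tilde G=G\prod_j\frac{\nu-\bar\nu_j}{\nu-\nu_j}
$$

has the same modulus as $G$ on the real axis and no zeros below it. Its logarithm is analytic in the lower half-plane and behaves at infinity as $i(\beta-2\sum_j|\operatorname{Im}\nu_j|)/\nu$.

We deform the integral of $\ln\tilde G$ along the real axis into a large lower semicircle. Real zeros produce only integrable logarithmic singularities. Taking the real part gives the Bode–Fano identity [13]

$$
-\int_{-\infty}^\infty\ln|G|^2\,d\nu=2\pi\beta-4\pi\sum_j|\operatorname{Im}\nu_j| . \tag{20}
$$

### 5.3 The full dynamics

Take $\mathcal N=\sum_qb_q^\dagger b_q$, and let $A$ be the Hamiltonian (1) at $\nu=0$. The Fermi sea is an eigenvector of $h$, with energy $E_0$. The amplitude

$$
G(\nu)=e^{iE_0t}\langle{\rm FS}|U(t)|{\rm FS}\rangle
$$

is an entire function of $\nu$.

The vector $B|{\rm FS}\rangle$ is $g/\sqrt{\mathcal V}$ times a sum of $N_\uparrow N_\downarrow$ orthonormal states, each containing one molecule. Hence $\langle{\rm FS}|K|{\rm FS}\rangle=g^2N_\uparrow N_\downarrow/\mathcal V$. By Eq. (19), the identity (20) applies with

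$$
\beta=t\,g^2N_\uparrow N_\downarrow/\mathcal V . \tag{21}
$$

Spin fluctuations, self-energy corrections and three-body recombination are all included in $G$.

### 5.4 The pairing modes alone

We compare this with the linearized pairing theory on the same lattice, for the same ramp and the same time. In that theory $c_{q-k\downarrow}c_{k\uparrow}$ is replaced by a boson annihilation operator $a_k$ if both momenta lie outside the Fermi sea. It is replaced by a creation operator $\tilde a_k^\dagger$ if both lie inside, and is dropped otherwise.

Different $q$ then decouple. With $\gamma=g/\sqrt{\mathcal V}$ and pair kinetic energies $\mathcal E_k$, the equations of motion are

$$
\begin{aligned}
i\dot b&=\Big(\frac{q^2}{4m}+\nu+w\Big)b+\sum_j\lambda_jb_j+\gamma\sum_ka_k+\gamma\sum_k\tilde a^\dagger_k,\\
i\dot b_j&=\Big(\frac{q^2}{4m}+E_j\Big)b_j+\lambda_jb,\qquad
i\dot a_k=\mathcal E_ka_k+\gamma b,\qquad
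i\dot{\tilde a}^\dagger_k=\mathcal E_k\tilde a^\dagger_k-\gamma b .
\end{aligned}\tag{22}
$$

For $w=0$ their collective frequencies are the poles of the Cooperon.

Let $Y=(Y_+,Y_-)$ be the matrix solution of Eq. (22) with $Y(0)=(0,1)$. The block $Y_-$ refers to the $\tilde a_k^\dagger$, and $Y_+$ to the remaining modes, which we denote by $\zeta_\mu$. Direct substitution shows that the vacuum evolves into

$$
G_q\exp\Big(\sum_{\mu k}Z_{\mu k}\,\zeta_\mu^\dagger\tilde a_k^\dagger\Big)|0\rangle,\qquad
Z=Y_+Y_-^{-1},\qquad i\dot G_q=\gamma\sum_kZ_{bk}\,G_q .
$$

Equation (22) also gives $i\partial_t\ln\det Y_-=\sum_k(\mathcal E_k-\gamma Z_{bk})$. Therefore

$$
G_q=\frac1{\det(e^{i\mathcal Et}Y_-)} .
$$

For any vector $\xi$ and $\operatorname{Im}\nu\le0$,

$$
\partial_t\big(\|Y_+\xi\|^2-\|Y_-\xi\|^2\big)=2\operatorname{Im}\nu\,|(Y\xi)_b|^2\le0 .
$$

Thus $\|Y_-\xi\|\ge\|\xi\|$, so $Y_-$ is invertible and $G_q$ is analytic in the closed lower half-plane. Being the reciprocal of an entire function, $G_q$ has no zeros.

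We apply Eq. (19) with $\mathcal N$ the projector on the $b$ component. For each hole pair the diagonal element of $K$ is $-\gamma^2$. If there are $n_q$ hole pairs with momentum $q$, then

$$
G_q=1+it\gamma^2n_q/\nu+O(\nu^{-2}).
$$

Since $\sum_qn_q=N_\uparrow N_\downarrow$, the product $\prod_qG_q$ has the same coefficient (21) as the exact amplitude. We write $P_{\rm pair}=\prod_q|G_q|^2$ and use Eq. (3) to pass from $\nu$ to $x$. The term $2\pi\beta$ in Eq. (20) becomes $\frac43N\epsilon_Ft$, and we obtain the third result.

**Result 3.** *For the Hamiltonian (1), at any particle number, cutoff, resonance width, ramp shape and time $t>0$,*

$$
-\frac1t\int_{-\infty}^\infty\ln P(t,x)\,dx\ \le\ -\frac1t\int_{-\infty}^\infty\ln P_{\rm pair}(t,x)\,dx\ =\ \frac43N\epsilon_F . \tag{23}
$$

*Equality holds if and only if the exact amplitude has no zeros with $\operatorname{Im}\nu<0$.*

The right side is the integrated pairing rate of Eq. (18). The constant is optimal. If $V$ denotes the atom–molecule term in Eq. (1), the Dyson series gives $|G-1|\le e^{t\|V\|}-1$ throughout the lower half-plane. Equality therefore holds whenever $t\|V\|<\ln2$.

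The integrand $-\ln P/Nt$ is nonnegative, and the bound on its integral depends only on $\epsilon_F$. By Fatou's lemma, the inequality passes to the limit inferior along any continuum, wide-resonance or thermodynamic limit.

## 6. Discussion

Result 1 shows that the order of onsets found in Refs. [1,2] follows from causality and Pauli blocking. Wherever the Stoner criterion is met with a Cooperon that is finite on the Fermi surface, some pairing mode already grows at a strictly positive rate. Adjusting the resonance width, the background scattering length or nearby resonances cannot change this. Within this theory one must give up one of its assumptions, such as zero range, equal masses or equal populations. This agrees with the finding that a positive effective range, which lies outside the class (2), suppresses pairing [8].

Result 1 has two limitations. First, it concerns the onset, where the small-frequency vertex equation of Ref. [2] applies. It does not order the two rates deep inside the region where both modes are unstable. Second, it uses that paper's Stoner criterion. Calculations of the repulsive-branch energy by ladder resummation [15] or Monte Carlo methods [16] place the magnetic transition at $k_Fa\approx0.8$–$0.9$, slightly before the pairing threshold $1/x_*\approx0.94$.

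Result 3 involves no approximation, and it constrains any theory of the competition. Suppose that the spin modes evolved independently of the pairing modes, as one assumes when computing their rates separately. Then $P=P_{\rm pair}P_{\rm spin}$ with $P_{\rm spin}\le1$. Equation (23) would force $P_{\rm spin}=1$ at every detuning, so that no spin mode could grow. More generally, it implies

$$
\int dx\,\Big[\ln\frac{P_{\rm pair}}{P}\Big]_+\le\int dx\,\Big[\ln\frac{P}{P_{\rm pair}}\Big]_+ .
$$

Any decay that magnetic or other correlations add at one field must be offset by decay slower than the pairing prediction at other fields.

Because the sum rule is an integral, it does not exclude magnetic correlations at a particular field. It is therefore compatible with the observations of Ref. [5]. Since it holds at finite particle number, it could be tested in small uniform samples, where the return probability is large enough to measure.

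## 7. Concluding remarks

Causality constrains the competition between pairing and ferromagnetism at two levels. In the ladder approximation, it keeps a gas that is stable against pairing a finite distance from the Stoner threshold, whatever the structure of the resonance. In the full many-body problem, it limits the decay of the Fermi sea integrated across the resonance, and the pairing modes alone reach that limit.
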